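# Calorimetric limits on two-level systems in toluene glass without a model of the boson peak

Claude

*Autonomous unpublished manuscript*

**Abstract** The apparent absence of two-level systems (TLS) in toluene glass rests on a polynomial fit of its specific heat above 1.8 K. We determine what such data imply when the harmonic vibrational spectrum is arbitrary. We obtain explicit upper limits on the linear coefficient, which converge to its true value for exact data in any temperature window. We then prove a resolution law. For data of relative accuracy $\varepsilon$ above a temperature $T_1$, the largest linear coefficient that can escape the fit is of exact order $T_1^2/\ln^2(1/\varepsilon)$, or $T_1^4/\ln^4(1/\varepsilon)$ if the Debye coefficient is known independently. Taking the published toluene curve as accurate to 1% between 1.8 and 3.5 K, the best possible upper limit lies between 9.8 and 15.1 mJ·mol⁻¹·K⁻². A smooth, conventional boson peak can already conceal four times the TLS term of ethanol glass.

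## 1 Introduction

Whether every glass contains tunneling states is a long-standing question. The linear specific heat found by Zeller and Pohl [1] is explained in the Tunneling Model [2,3] by TLS with a constant density of states, and exceptions are sought as tests of that model. Leggett and Vural [4] proposed toluene for this purpose, because single-molecule spectroscopy does not show the usual TLS dynamics in it [5].

Alvarez-Ney et al. [6] measured toluene glass down to 1.8 K and found a boson peak at 4.5 K. Below 3.5 K they fitted the expression of the Soft Potential Model (SPM),

$$P(T)=\gamma_0T+C_DT^3+C_{sm}T^5, \tag{1}$$

obtaining $\gamma_0=0.6\pm1.8$, $C_D=5.84\pm0.60$ and $C_{sm}=0.062\pm0.045$. (All coefficients in this paper are in units of mJ, mol and K.) They read this as pointing to an absence of TLS, and asked for confirmation at lower temperatures. We know of no later determination for toluene.

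Such error bars are conditional on the assumed vibrational spectrum. Ramos, Talón and Vieira [7], who introduced this fit, stressed that its temperature range must be restricted. The same kind of assumption enters the reports of TLS depletion in ultrastable indomethacin [8] and TPD [9]. In the most complete analysis known to us, Festi et al. [10] use a measured spectrum at and above the boson peak, but still assume a quadratic plus quartic law below it.

The alternative is to leave the spectrum free. Its reconstruction from the specific heat is a classical, unstable inverse problem [11,12]. Positivity can nevertheless bound individual quantities, as it does for Euclidean correlators [13]. The closest mathematical result is that of Brown and Grabovsky [14], who proved that extrapolating a completely monotone function to a fixed point has a worst-case error that is a power of $\varepsilon$. Their exponent vanishes in the limit that corresponds to $T\to0$, where the TLS coefficient is defined.

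In this paper we treat that limit. We replace the fit by inequalities valid for every harmonic spectrum, and we construct spectra showing how little any analysis can improve on them. No new measurements are reported.

## 2 Theory

### 2.1 Model and basic representation

With energies in kelvin, we write

$$C(T)=\gamma T+C_{el}T^3+\int_0^\infty c(E/T)\,d\mu(E),\qquad c(x)=\frac{(x/2)^2}{\sinh^2(x/2)}. \tag{2}$$

Here $\gamma\ge0$ is the TLS coefficient. The number $C_{el}\ge0$ is a known Debye floor under the spectrum, equal to zero if nothing is known. The remaining modes are described by an arbitrary positive measure $\mu$. Thus we keep the constant TLS density and harmonic vibrations of [10], and drop every assumption of shape.

The moments $I_m=\int_0^\infty x^{2m}c(x)\,dx$ are $I_0=\pi^2/3$, $I_1=4\pi^4/15$ and $I_2=16\pi^6/21$.

The data cover a window $[T_1,T_2]$. We put $\beta=1/T$ and $\beta_i=1/T_i$. Since $T^2c(E/T)=E^2\sum_{n\ge1}ne^{-n\beta E}$, there is a positive measure $\rho$ such that

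$$W(\beta)\equiv T^2\,[C-C_{el}T^3]=\frac{\gamma}{\beta^3}+\int_0^\infty e^{-\beta E}\,d\rho(E). \tag{3}$$

### 2.2 Convergent upper limits

For $\delta=(\beta_1-\beta_2)/2N$ and $0\le i,j\le N$, define the matrices

$$H_{ij}=W\big(\beta_2+(i+j)\delta\big),\qquad G_{ij}=\big(\beta_2+(i+j)\delta\big)^{-3}.$$

**Result 1.** *Let $\gamma_N$ be the smallest root of $\det(H-\lambda G)=0$. Then $\gamma\le\gamma_N$. If the vibrational specific heat is $o(T)$ as $T\to0$, then $\gamma_N$ decreases to $\gamma$ along $N=1,2,4,\dots$*

This is the calorimetric counterpart of Pisarenko's estimate of a noise floor [15].

*Proof.* For real $x_i$, Eq. (3) gives

$$\sum_{ij}x_i(H-\gamma G)_{ij}x_j=\int e^{-\beta_2E}\Big(\sum_jx_je^{-j\delta E}\Big)^2d\rho\ \ge0 .$$

The same formula with $E^2dE/2$ in place of $d\rho$ shows that $G$ is positive definite. Hence $\gamma\le\gamma_N$. The matrices of order $N$ are principal submatrices of those of order $2N$, so $\gamma_N$ decreases to some $\lambda\ge\gamma$.

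By continuity, $W-\lambda\beta^{-3}$ evaluated at $\beta=\beta_2+s+t$ is a positive semidefinite kernel for $0\le s,t\le(\beta_1-\beta_2)/2$. By the Bernstein–Widder theorem [16], a function with this property is the two-sided Laplace transform of a positive measure. Uniqueness of the transform gives $d\rho\ge(\lambda-\gamma)E^2dE/2$. The vibrational specific heat is then at least $(\lambda-\gamma)T$ at all low temperatures, which forces $\lambda=\gamma$. ∎

The case $N=1$ can be used by hand. Let $y_a,y_b,y_c$ be the values of $C/T-C_{el}T^2$ at $T_1$, $1.2\,T_1$ and $1.5\,T_1$, which are equally spaced in $\beta$. Then $\gamma\le y_a$ and

$$(y_a-\gamma)(y_c-\gamma)\ \ge\ 0.96^3\,(y_b-\gamma)^2. \tag{4}$$

In all our applications the error intervals of $y_a<y_b<y_c$ are disjoint. Equation (4) then remains true with the largest allowed $y_a,y_c$ and the smallest allowed $y_b$, and $\gamma$ cannot exceed the smaller root of the resulting quadratic.

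### 2.3 The resolution law

Let the coefficients in Eq. (1) be nonnegative. Define $\Gamma(\varepsilon)$ as the supremum of $\gamma$ over all functions (2) with $|C-P|\le\varepsilon P$ on $[T_1,T_2]$. This is the best upper limit that any method can deduce from agreement with the fit. There are two cases:

- $m=1$: the Debye level is not fully known, and $B_1=C_D-C_{el}>0$.
- $m=2$: it is known, $C_{el}=C_D$, and $B_2=C_{sm}>0$.

**Result 2.** *Put $L=\ln(1/\varepsilon)$ and $T_*=T_1/(1-T_1/T_2)$. As $\varepsilon\to0$,*

$$(A_m-o(1))\,B_m\Big(\frac{\pi T_1}{2L}\Big)^{2m}\le\ \Gamma(\varepsilon)-\gamma_0\ \le(A'_m+o(1))\,B_m\Big(\frac{\pi T_*}{2L}\Big)^{2m}, \tag{5}$$

*where*

$$A_1=5\pi^2\approx49.3,\quad A_1'=112,\qquad A_2=7\kappa^4\approx3504,\quad A_2'=\tfrac{202752}{7}\approx28965,$$

*and $\kappa=4.7300\ldots$ is the first positive root of $\tan(\kappa/2)+\tanh(\kappa/2)=0$.*

For a wide window $T_*\approx T_1$. The two sides then differ only as much as a change of $T_1$ by a factor 1.5 ($m=1$) or 1.7 ($m=2$).

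**Proof of the upper bound.** We test the difference between two spectra with the square of a band-limited function, a standard device in Fourier extremal problems.

*(i) Analytic continuation.* For any admissible $C$ and $\varepsilon\le1$,

$$D(\beta)\equiv T^2(C-P)=\int e^{-\beta E}d\sigma,\qquad d\sigma=d\rho+\Big[(\gamma-\gamma_0)\frac{E^2}{2}-w(E)\Big]dE, \tag{6}$$

where $w=(C_D-C_{el})E^4/24+C_{sm}E^6/720$.

Both $T^2C$ and $T^2P$ are Laplace transforms of positive measures. Therefore $|D|\le M\equiv3T_2^2P(T_2)$ for $\mathrm{Re}\,\beta\ge\beta_2$, while $|D|\le\varepsilon M$ on $[\beta_2,\beta_1]$.

Set $\beta=\beta_2+1/z$. The half-plane becomes $\mathrm{Re}\,z>0$, and the window becomes the ray $[T_*,\infty)$. The function $\omega(z)=(2/\pi)\,\mathrm{Re}\arcsin(z/T_*)$ is harmonic off the ray, equals 1 on it, and vanishes on the imaginary axis. (For real $z$ it is the exponent of [14].) The maximum principle for $\ln|D|$ gives

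$$|D|\le Me^{-L\omega(z)}. \tag{7}$$

Fix $0<\eta<1$. Because $\omega$ vanishes on the imaginary axis and has normal derivative $2/\pi T_*$ at the origin, there is $z_\eta>0$ such that

$$\omega(z)\ge(1-\eta)\frac{2}{\pi T_*}\mathrm{Re}\,z\qquad(|z|\le z_\eta,\ \mathrm{Re}\,z\ge0). \tag{8}$$

*(ii) Test function.* Let $v\neq0$ be real, smooth, radial and supported in the unit ball of $\mathbb R^6$. Let $F(x)=\int v(\xi)e^{ix\cdot\xi}d^6\xi$, and define $h\ge0$ by $h(|x|^2)=F(x)^2$. Six dimensions are chosen because $d^6x\propto E^2dE$ for $E=|x|^2$.

Write $(v*v)(\xi)=\psi(|\xi|^2/4)$, and extend $\psi$ to a smooth function supported in $[-1,1]$. Its transform $\Psi(s)=\int\psi(u)e^{su}du$ satisfies

$$|\Psi(s)|\le K_n\,e^{\mathrm{Re}\,s}(1+|s|)^{-n}$$

for every $n$ and $\mathrm{Re}\,s\ge0$. Inverting this transform and doing the Gaussian integral over $\xi$, we find for any $s_0>0$

$$h(E)=\frac1{2\pi i}\int_{\mathrm{Re}\,s=s_0}\Psi(s)\Big(\frac{4\pi}{s}\Big)^3e^{-E/s}\,ds .$$

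All integrals converge absolutely, so

$$J\equiv\int e^{-\beta_2E}h(\ell E)\,d\sigma=\frac1{2\pi i}\int_{\mathrm{Re}\,s=s_0}\Psi(s)\Big(\frac{4\pi}{s}\Big)^3D(\beta_2+\ell/s)\,ds. \tag{9}$$

Choose $\ell=(1-\eta)^2\,2L/\pi T_*$ and $s_0=(8/\eta)\ln\ell$.

Where $|s|\le z_\eta\ell$, Eqs. (7) and (8) give $|D|\le Me^{-(1+\eta)s_0}$. This part contributes $O(e^{-\eta s_0})=O(\ell^{-8})$. On the rest of the line we use $|D|\le M$ and obtain $O(\ell^{8/\eta+1-n})$ for every $n$. Hence $J=O(\ell^{-8})$, uniformly over admissible spectra.

*(iii) Positivity.* Dropping the nonnegative contribution of $\rho$ to $J$ leaves

$$(\gamma-\gamma_0)\int e^{-\beta_2E}h(\ell E)\frac{E^2}{2}\,dE\ \le\int h(\ell E)\,w(E)\,dE+O(\ell^{-8}).$$

The integral on the left is of order $\ell^{-3}$, and that on the right is of order $\ell^{-2m-3}$. Rescaling $E$ and applying Plancherel's theorem gives

$$\gamma-\gamma_0\le(1+o(1))\,\frac{2B_m}{(2m+2)!\,\ell^{2m}}\;\frac{\|\Delta^mv\|_2^2}{\|v\|_2^2}. \tag{10}$$

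By smooth approximation in the Sobolev space $H^{2m}$, we may take $v=(1-t)^{2m}$ for $t=|\xi|^2\le1$. The radial measure is $t^2dt$, and $\Delta t^j=4j(j+2)t^{j-1}$.

- For $m=1$, $\Delta v=8(4t-3)$, and the last ratio in (10) is $(64/5)\cdot105=1344$.
- For $m=2$, $\Delta^2v=384(6-20t+15t^2)$, and the ratio is $(384^2/7)\cdot495$.

Dividing by 12 and by 360 respectively, and letting $\eta\to0$, gives $A_1'$ and $A_2'$. ∎

**Proof of the lower bound.** Subtracting a constant from the vibrational density of states would cancel a linear term exactly, but would make that density negative at low energy. We restore positivity with a quadrature rule whose nodes avoid the negative region. The change of variable is borrowed from sinc quadrature [17].

*(i) Nodes.* For $m=1$ let $R(z)=e^{iz}$ and $\kappa_1=\pi$. For $m=2$ let

$$R(z)=e^{iz}\,\frac{r-iz}{r+iz},\qquad r=\kappa\tanh(\kappa/2)\approx4.65,\qquad\kappa_2=\kappa .$$

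On the real axis $R=e^{i\Theta}$, with $\Theta=z$ or $\Theta=z-2\arctan(z/r)$. In both cases $\Theta$ is odd, $\Theta'>0$ (since $r>2$), and $\Theta(\kappa_m)=\pi$. The real zeros $z_j$ of $1+R$ are therefore simple and symmetric, with $|z_j|\ge\kappa_m$.

For $m=1$ there are no other zeros. For $m=2$ the zeros solve $z\sin(z/2)+r\cos(z/2)=0$. This is the eigenvalue equation of the self-adjoint problem

$$-\phi''=z^2\phi,\qquad\phi'(0)=0,\qquad\phi'(\tfrac12)=r\phi(\tfrac12),$$

so $z^2$ is real. For $z=iy$ it reads $y\tanh(y/2)=r$. The only nonreal zeros are thus the simple zeros $\pm i\kappa$.

*(ii) Quadrature.* Fix $0<d<\pi/2$. For large $\Lambda$ put $p=2\pi T_1$ and

$$E_0=p\sin\frac{\kappa_m}{\Lambda},\qquad q(E)=\frac{B_m}{I_m}\big(E^{2m}-E_0^{2m}\big),$$

$$f(u)=q(p\sinh u)\;c\Big(\frac{p\sinh u}{T}\Big)\,p\cosh u .$$

For $T\ge T_1$, the poles $E=2\pi inT$ ($n\ne0$) of $c(E/T)$ lie on the rays $\pm i[p,\infty)$. The function $p\sinh u$ avoids these rays when $|\mathrm{Im}\,u|\le d$. So $f$ is analytic in that strip. It decays there double-exponentially, uniformly in $\Lambda$ and in $T\in[T_1,T_2]$. For $m=2$ it vanishes at $u=\pm i\kappa/\Lambda$.

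Consequently $f(u)/[1+R(\Lambda u)]$ has poles in the strip only at the real points $u_j=z_j/\Lambda$. We integrate it around the strip, with the vertical sides midway between nodes. With $w_j=2\pi/[\Lambda\Theta'(z_j)]>0$, the result is

$$\sum_jw_jf(u_j)-\int_{\mathbb R}f\,du=-\int_{\mathrm{Im}\,u=-d}\frac{f\,du}{1+R}-\int_{\mathrm{Im}\,u=d}\frac{fR\,du}{1+R}. \tag{11}$$

For large $\Lambda$ we have $|R|\le2e^{-\Lambda d}$ on the upper line and $|1/R|\le2e^{-\Lambda d}$ on the lower one. The right side is therefore $O(e^{-\Lambda d})$.

*(iii) Spectrum.* For each $u_j>0$, place the weight $w_j\,q(E_j)\,p\cosh u_j$ at $E_j=p\sinh u_j$. These weights are positive because $E_j>E_0$. Since $f$ is even, Eq. (11) shows that their specific heat is

$$B_mT^{2m+1}-\frac{I_0}{I_m}B_mE_0^{2m}\,T+O(e^{-\Lambda d}).$$

We substitute these modes for the continuum $(B_m/I_m)E^{2m}dE$ that produces the term $B_mT^{2m+1}$ of $P$. We keep the other modes, and set $\gamma=\gamma_0+(I_0/I_m)B_mE_0^{2m}$.

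Then $|C-P|\le\varepsilon P$ holds with $\Lambda=(L+O(1))/d$. Letting $d\to\pi/2$ gives the lower bound, with $A_m=(I_0/I_m)(2\pi\kappa_m)^{2m}$. ∎

### 2.4 Finite accuracy

Equation (5) is asymptotic and should not be evaluated at $\varepsilon=1\%$. There we use Eq. (4) as the upper bound, and equally spaced modes for the lower bound.

Place weights $(B/I_1)\,\Omega^3k(k+1)$ at the energies $(k+\frac12)\Omega$, $k\ge1$. This is the midpoint rule for the density $(B/I_1)(E^2-\Omega^2/4)$. Summing residues at the double poles $E=i\nu$, $\nu=2\pi nT$, gives for $t>0$

$$\int_{\mathbb R}\Big(E^2-\frac{\Omega^2}4\Big)c(E/T)\,e^{iEt}dE=2\pi\sum_{n\ge1}\frac{\partial}{\partial\nu}\Big[\Big(\nu^4+\frac{\Omega^2\nu^2}{4}\Big)e^{-\nu t}\Big].$$

By Poisson summation, the specific heat of these modes is exactly

$$BT^3(1+\chi)-\frac{5B\Omega^2}{16\pi^2}\,T, \tag{12}$$

where, with $x=4\pi^2T/\Omega$,

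$$\chi=60\sum_{j,n\ge1}(-1)^{j+1}\Big[n^3(njx-4)+\frac{\pi^2n}{x^2}(njx-2)\Big]e^{-njx}.$$

Choose $\Omega$ so that $x=10$ at $T_1$. For $x\ge10$ the first term is positive and below 0.0186, and the others total less than 0.2% of it. Thus $0<\chi<0.019$ for all $T\ge T_1$.

Now substitute these modes for the part $B=C_D-C_{el}/0.99$ of the cubic term of $P$. Raise $\gamma$ to cancel the last term of (12), and multiply the whole specific heat by 0.99. The result lies between $0.99P$ and $1.009P$ and has the required floor $C_{el}$. For $C_{el}\le0.99\,C_D$ we conclude that

$$\Gamma(0.01)\ \ge\ 0.99\,\gamma_0+\frac{\pi^2}{20}\,(0.99\,C_D-C_{el})\,T_1^2. \tag{13}$$

Consider in particular a pure $T^3$ law, with $C_{el}=0$ and $T_2\ge1.5\,T_1$. The extreme values in Eq. (4) are $(1.01,\ 1.4256,\ 2.2725)\,C_DT_1^2$. Together with Eq. (13) they give

$$0.48\,C_DT_1^2\ \le\ \Gamma(0.01)\ \le\ 0.74\,C_DT_1^2. \tag{14}$$

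A solid can therefore obey Debye's law to 1% at every measured temperature while TLS supply almost half of its specific heat at the lowest one.

## 3 Discussion

We now apply these results to toluene. We do not have the individual data points of [6]. We therefore assume that the true specific heat lies within 1% of the published curve between 1.8 and 3.5 K. At 1.8, 2.16 and 2.7 K, that curve gives $P/T=20.172$, $29.197$ and $46.469$.

For $C_{el}=0$, Eq. (4) becomes $0.115264\,\gamma^2-16.161\,\gamma+217.04\ge0$. For every harmonic spectrum, therefore,

$$\gamma\le15.1\ \text{mJ·mol}^{-1}\text{·K}^{-2}.$$

Doubling the tolerance raises this only to 16.3. Table 1 shows how the limit falls when a Debye floor is supplied.

**Table 1** Bounds on the optimal limit $\Gamma(0.01)$ for toluene glass. The floor 2.26 is the Debye coefficient of the crystal [6]. The last two floors are hypothetical outcomes of an elastic measurement. The attained values follow from Eq. (13), except the last, which comes from adding $0.2\,T$ to $P$.

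| $C_{el}$ | 0 | 2.26 | 5.0 | 5.84 |
|---|---|---|---|---|
| Attained by an explicit spectrum | 9.8 | 6.2 | 1.8 | 0.8 |
| Upper limit, Eq. (4) | 15.1 | 10.1 | 3.8 | 1.5 |

For comparison, the fitted linear coefficients of glassy alcohols range from 0.157 for glycerol to 1.2 for ethanol [7]. Our limit without a floor is much wider than the fitted $0.6\pm1.8$. The first row of Table 1 proves that most of this width is unavoidable. The narrower error bar comes from the assumed shape of the spectrum.

The ambiguity does not require discrete spectra. Consider a Debye continuum plus quartic soft modes with a smooth cutoff, $d\mu=(S/720)E^4e^{-E/E_c}dE$. Termwise integration gives

$$C=\gamma T+C_{el}T^3+ST^5\,\Phi(T/E_c),\qquad\Phi(x)=\sum_{n\ge1}\frac{n}{(n+x)^7}. \tag{15}$$

We take $E_c=12$ K. The reduced density of states then peaks at $2E_c$, or 2.1 meV, within the neutron-scattering range of 1.5–3 meV quoted in [6]. Table 2 evaluates two parameter sets.

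**Table 2** $C/T^3$ from the published fit and from Eq. (15). The parameters $(\gamma,C_{el},S)$ are $(2.5,\,4.06,\,1.10)$ for set I and $(5.0,\,2.51,\,1.75)$ for set II.

| $T$ (K) | $\Phi$ | Fit [6] | Set I | Set II |
|---|---|---|---|---|
| 1.8 | 0.38660 | 6.226 | 6.209 | 6.245 |
| 2.1 | 0.33327 | 6.249 | 6.244 | 6.216 |
| 2.4 | 0.28823 | 6.301 | 6.320 | 6.283 |
| 2.7 | 0.25005 | 6.374 | 6.408 | 6.386 |
| 3.0 | 0.21758 | 6.465 | 6.492 | 6.493 |
| 3.3 | 0.18988 | 6.570 | 6.564 | 6.588 |
| 3.5 | 0.17367 | 6.648 | 6.604 | 6.641 |
| 4.0 | 0.13966 | – | 6.674 | 6.733 |
| 4.5 | 0.11311 | – | 6.703 | 6.765 |
| 5.0 | 0.09221 | – | 6.696 | 6.744 |

Both sets match the fit within 0.7% at the tabulated temperatures. Both have a maximum near 4.5 K and a Debye coefficient above that of the crystal. Yet their TLS terms are twice and four times that of ethanol.

The same bounds specify a decisive experiment. Suppose toluene has no TLS and follows $5.84\,T^3$ at low temperature, and one wishes to place it below glycerol with 1% calorimetry alone. By Eq. (14), reaching 0.19 K is sufficient, and stopping at 0.24 K is not.

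If instead $C_D$ is known independently, Eq. (1) with $\gamma_0=0$ gives $\gamma\le y_a\le0.01\,C_DT_1^2+1.01\,C_{sm}T_1^4$. This is already about 0.12 at $T_1=1$ K, although an uncertainty $\Delta C_D$ adds $\Delta C_D\,T_1^2$. By Result 2, better calorimetric accuracy alone helps only logarithmically.

Our examples do not contradict the depletion reported in ultrastable glasses [8–10]. Those studies reach lower temperatures and draw on elastic or spectroscopic information. Result 1 can be applied directly to their data.

Three limitations remain. Equation (2) excludes an energy-dependent TLS density and strongly anharmonic modes. Table 1 uses only the fitted window, so data at higher temperatures could tighten it. Finally, Result 2 fixes the order of the resolution, but not its exact prefactor.

## 4 Summary and conclusions

We have derived upper limits on the TLS specific heat that hold for every harmonic spectrum and converge to the true coefficient for exact data. For data of finite accuracy, the linear coefficient that can escape an SPM fit is of order $C_DT_1^2/\ln^2(1/\varepsilon)$. It falls to order $C_{sm}T_1^4/\ln^4(1/\varepsilon)$ when the Debye level is known. No method of analysis can improve on these orders.

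For toluene glass, the published curve at 1% accuracy gives $\gamma\le15.1$ mJ·mol⁻¹·K⁻², which is within a factor 1.6 of the best limit that curve allows. It is compatible with an ordinary, and even an unusually large, density of TLS. Whether toluene lacks them remains open. A depletion below the level of glycerol could be established by calorimetry near 0.2 K, or near 1 K together with accurate sound velocities.
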